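\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\DeclareMathOperator*{\Res}{Res}

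\begin{document}

\title[Geronimus Perturbations by a Change of Basis]{Geronimus Perturbations for Mixed Multiple Orthogonal Polynomials by a Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma\~nas and Rojas found Christoffel-type formulas for the mixed multiple orthogonal polynomials of a matrix of measures divided by a matrix polynomial $R$, whose leading coefficient may be singular. They also showed that the perturbed orthogonality exists exactly when certain $\tau$-determinants are nonzero. A short proof of both results is given, for eigenvalues of any multiplicity, arbitrary masses, and right or left multiplication. The Jordan chains of $R$ provide an explicit basis in which the truncated perturbed moment matrices are block triangular, with determinant $\tau_n$. The existence criterion follows at once, and the formulas reduce to the vanishing of determinants with a repeated row or column.
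\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiple orthogonal polynomials share their orthogonality conditions among several measures. They come from Hermite--Pad\'e approximation \cite{NS}. In the mixed case the measures form a rectangular matrix, a setting that occurs for non-intersecting Brownian motions \cite{DK} and for the multicomponent Toda hierarchy \cite{AFM}.

The effect of a rational change of the measure is a classical question. Christoffel \cite{Chr} treated multiplication by a polynomial, Geronimus \cite{Ger} the inverse operation, in which a free mass appears, and Uvarov \cite{Uva} general rational factors; see also \cite{Zhe}. Matrix Geronimus transformations were studied in \cite{AGMM}, and perturbations of multiple orthogonality with two weights in \cite{BFM}.

For mixed multiple orthogonality on the step line, Ma\~nas and Rojas \cite{MR} considered the perturbation $\dd\check\mu\,R=\dd\mu$, where the leading coefficient of the matrix polynomial $R$ may have any nonzero rank. Their main result has two parts: determinantal formulas for both perturbed families, and the equivalence of their existence with the non-vanishing of the $\tau$-determinants. The proof goes through a banded connection matrix, connection formulas for Cauchy transforms and mixed Christoffel--Darboux kernels, and limits at the eigenvalues, first simple and then multiple. Necessity of the criterion is obtained by contour integration, and sufficiency by a separate analysis of degrees. The method was carried over to Uvarov perturbations in \cite{MRU}.

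Two other approaches are close to ours. Kozhan and Vaktn\"as \cite{KV} give formulas and a normality criterion for general multi-indices, in the non-mixed case and with a scalar rational factor on each measure. Recently Ma\~nas \cite{Man} gave a far more general construction, with matrix factors on both sides and algebraic supports. As outlined in its introduction, it enlarges the original polynomial spaces, imposes linear equations for divisibility and degrees, and ends with a block elimination that produces a $\tau$-determinant and its borderings.

In this paper, the main result of \cite{MR} is derived from one explicit basis. Let $B_n,A_n$ be the original polynomials, and let $\PP(x)$ collect the principal parts attached to the Jordan chains of $R$. The columns of $R\,\PP$ are polynomials, and they complete $RA_0,RA_1,\dots$ to a basis adapted to the step line (Proposition~\ref{prop:basis}). The perturbed pairings of the $B_n$ with this basis are Kronecker deltas and, up to sign, the entries of the $\tau$-determinants (Proposition~\ref{prop:pairings}). The formulas (Theorem~\ref{thm:formulas}) and both directions of the criterion (Theorem~\ref{thm:existence}) are then read off. No kernel identity, enlarged space or constraint system is needed, and all multiplicities are handled together. Apart from linear algebra, we use only the existence of canonical sets of Jordan chains, which is already needed to state the result.

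The ingredients have precedents. For a scalar factor $\Psi$ with simple zeros $w_k$, the columns of $R\,\PP$ are the polynomials $\Psi(x)/(x-w_k)$ with which \cite{KV} defines its functions of the second kind. Pairing the original polynomials with low-degree ones in the perturbed form is the idea of the nonspectral method of \cite{AGMM}. The span of the columns of $R\,\PP$ is Fuhrmann's polynomial model \cite{Fuh}. The scalar antecedent of Proposition~\ref{prop:det} is Krattenthaler's identity \cite{Kra}, and elimination by means of the original orthogonality is the last step of \cite{Man}. Our contribution is the observation that this single basis yields the whole theorem.

\subsection{Mixed Multiple Orthogonal Polynomials on the Step Line}

Let $\dd\mu$ be a $q\times p$ matrix of measures with finite moments and closed support $\Delta\subseteq\mathbb R$. For a row $f$ with $q$ polynomial entries and a column $g$ with $p$ polynomial entries, put
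\[
\langle f,g\rangle_\mu:=\int_\Delta f(x)\,\dd\mu(x)\,g(x).
\]
If $g$ is a matrix, the pairing is taken column by column.

The monomial columns are ordered as $\chi_{kp+a-1}:=x^k\boldsymbol e_a$, with $k\in\N_0$ and $a\in\{1,\dots,p\}$, and $\V_n$ is the span of $\chi_0,\dots,\chi_{n-1}$. A column in $\V_{n+1}\setminus\V_n$ has \emph{index} $n$, and is \emph{monic} if its coefficient of $\chi_n$ is $1$. The same terms apply to rows, with $q$ in place of $p$ and spaces $\U_n$.

The moment matrix $\mathscr M$ lists the pairings of monomial rows with monomial columns, and $\mathscr M^{[n]}$ is its leading submatrix of order $n+1$. We say that \emph{the orthogonality exists} if every $\mathscr M^{[n]}$ is invertible. Equivalently, $\mathscr M=S^{-1}H\bar S^{-\top}$ with $S,\bar S$ lower unitriangular and $H$ diagonal and invertible. The rows of $S$ and the columns of $\bar S^\top H^{-1}$ are then the coefficients of monic rows $B_n$ and of columns $A_n$, both of index $n$, such that
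\[
\langle B_n,A_l\rangle_\mu=\delta_{n,l}.
\]
We assume throughout that the orthogonality exists for $\mu$. The Cauchy transform of $B_n$ is
\[
D_n(z):=\int_\Delta B_n(x)\frac{\dd\mu(x)}{z-x},\qquad z\notin\Delta .
\]

\begin{Remark}\label{rem:unique}
For any bilinear pairing whose orthogonality exists, expansion in its biorthogonal families gives two facts.
\begin{enumerate}
\item A row in $\U_{n+1}$ orthogonal to $\V_n$ equals $cB_n$, where $c$ is its coefficient of the monomial of index $n$.
\item A column $g\in\V_{n+1}$ orthogonal to $\U_n$ equals $\langle f,g\rangle A_n$, where $f$ is any monic row of index $n$.
\end{enumerate}
\end{Remark}

\subsection{The Structure of the Perturbing Polynomial}

As in \cite{MR}, let $R(x)=\sum_{l=0}^NR_lx^l$ be a $p\times p$ matrix polynomial with $N\ge1$ and
\begin{equation}\tag{C}\label{C}
R_N=\begin{bmatrix}0_{(p-r)\times r}&t_N\\0_{r\times r}&0_{r\times(p-r)}\end{bmatrix},
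\qquad
R_{N-1}=\begin{bmatrix}*&*\\t_{N-1}&*\end{bmatrix}.
\end{equation}
Here $r\in\{0,\dots,p-1\}$, and $t_N,t_{N-1}$ are invertible upper triangular matrices of orders $p-r$ and $r$. We write
\[
m:=Np-r .
\]

\begin{Lemma}\label{lem:shift}
The degree of $\det R$ is $m$, and multiplication by $R$ raises the index of every nonzero column by exactly $m$.
\end{Lemma}

\begin{proof}
Divide the first $p-r$ rows of $R$ by $x^N$ and the others by $x^{N-1}$. As $x\to\infty$ the result tends to the invertible matrix $\left[\begin{smallmatrix}0&t_N\\t_{N-1}&*\end{smallmatrix}\right]$, so $\deg\det R=m$. By \eqref{C}, the last monomial in $R\boldsymbol e_a$ is $x^{N-1}\boldsymbol e_{p-r+a}$ if $a\le r$, and $x^N\boldsymbol e_{a-r}$ if $a>r$. In both cases its index is $m+a-1$. Multiplying by $x^k$, we see that $R\chi_n$ has index $n+m$ for every $n$.
\end{proof}

\subsection{Canonical Sets of Jordan Chains}

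Let $x_1,\dots,x_M$ be the distinct zeros of $\det R$. At each $x_i$ there is a canonical set of right Jordan chains \cite[\S1.6]{GLR}. It consists of columns $\bv^R_{i,j;k}$, with $1\le j\le s_i$ and $0\le k<\kappa_{i,j}$, such that
\begin{equation}\label{eq:chain}
\sum_{l=0}^k\frac1{l!}R^{(l)}(x_i)\,\bv^R_{i,j;k-l}=0,
\end{equation}
the eigenvectors $\bv^R_{i,1;0},\dots,\bv^R_{i,s_i;0}$ are linearly independent, and $\sum_j\kappa_{i,j}$ is the multiplicity of $x_i$ as a zero of $\det R$. By Lemma~\ref{lem:shift} there are $m$ triples $(i,j,k)$, which we order lexicographically. Left Jordan chains $\bv^L_{i,j;k}$ are rows defined in the same way.

\begin{Definition}
The principal parts attached to the chains are
\[
\bpi^R_{i,j,k}(x):=\sum_{l=0}^k\frac{\bv^R_{i,j;k-l}}{(x-x_i)^{l+1}},\qquad
\bpi^L_{i,j,k}(x):=\sum_{l=0}^k\frac{\bv^L_{i,j;k-l}}{(x-x_i)^{l+1}},
\]
and $\PP(x)$ is the $p\times m$ matrix with columns $\bpi^R_{i,j,k}(x)$. For a matrix function $F$ with $p$ columns, holomorphic at $x_i$, we write
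\[
[F]_{i,j,k}:=\sum_{l=0}^k\frac1{l!}F^{(l)}(x_i)\,\bv^R_{i,j;k-l}=\Res_{z=x_i}F(z)\,\bpi^R_{i,j,k}(z).
\]
\end{Definition}

The left-hand sides of \eqref{eq:chain} are the coefficients of the negative powers of $x-x_i$ in $R\,\bpi^R_{i,j,k}$. Hence, and likewise for left chains,
\begin{equation}\label{eq:poly}
R\,\bpi^R_{i,j,k}\quad\text{and}\quad\bpi^L_{i,j,k}\,R\quad\text{are polynomials.}
\end{equation}

\section{Geronimus Perturbation}

In this section we introduce the perturbation, construct the basis, and deduce the Christoffel-type formulas. The multiplicities of the eigenvalues are arbitrary throughout.

\subsection{Masses and Spectral Data}

Assume that no $x_i$ lies in $\Delta$. The Geronimus perturbation of \cite{MR} is $\dd\check\mu:=\dd\mu\,R^{-1}+\sum_{i=1}^M\dd\nu_i$, with masses
\begin{equation}\label{eq:mass}
\dd\nu_i(x):=\sum_{j,k}\bxi_{i,j,k}(x)\sum_{l=0}^k\frac{(-1)^l}{l!}\,\bv^L_{i,j;k-l}\,\delta^{(l)}(x-x_i).
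\end{equation}
The $\bxi_{i,j,k}$ are arbitrary column functions with $q$ entries. Only finitely many of their derivatives at $x_i$ matter, so we may take them to be polynomials. Objects associated with $\check\mu$ carry a check.

For $h$ holomorphic at $x_i$, definition \eqref{eq:mass} means that
\[
\int f\,\dd\nu_i\,h=\sum_{j,k}\Res_{x=x_i}f\,\bxi_{i,j,k}\,\bpi^L_{i,j,k}\,h .
\]
By \eqref{eq:poly}, therefore,
\begin{equation}\label{eq:kill}
\int f\,\dd\nu_i\,R\,h=0\qquad\text{for every $h$ holomorphic at $x_i$.}
\end{equation}
In particular $\langle f,Rg\rangle_{\check\mu}=\langle f,g\rangle_\mu$ for polynomial $f,g$. Taking $h(x)=I_p/(z-x)$ in \eqref{eq:kill}, with $z\ne x_i$, we also get
\begin{equation}\label{eq:W}
W_{n,i}(z):=\int B_n(x)\,\dd\nu_i(x)\,\frac{R(z)}{z-x}=\int B_n(x)\,\dd\nu_i(x)\,\frac{R(x)-R(z)}{x-z}.
\end{equation}
Thus $W_{n,i}$ extends to a polynomial in $z$.

\begin{Definition}\label{def:data}
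Let $\DD_n$ and $\WW_n$ be the rows of length $m$ with entries $[D_n]_{i,j,k}$ and $[W_{n,i}]_{i,j,k}$, respectively. Set
\[
\EE_n:=\DD_n-\WW_n,\qquad \KK^{[n]}(x):=\sum_{l=0}^nA_l(x)\,\EE_l,\qquad
\tau_n:=\begin{vmatrix}\EE_{n-m+1}\\\vdots\\\EE_n\end{vmatrix}\quad(n\ge m-1).
\]
\end{Definition}

These are the quantities used in \cite{MR}. At a simple eigenvalue, for instance, the entry of $\EE_n$ is $D_n(x_i)\bv^R_i-B_n(x_i)\bxi_i(x_i)\,\bv^L_iR'(x_i)\bv^R_i$.

\subsection{A Basis Adapted to the Perturbation}

\begin{Proposition}\label{prop:basis}
For $n\ge m-1$, the polynomials $RA_0,\dots,RA_{n-m}$ and the $m$ columns of $R\,\PP$ form a basis of $\V_{n+1}$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:shift}, $RA_l$ has index $l+m$. So it suffices to show that the columns of $R\,\PP$ are a basis of $\V_m$.

They are polynomials by \eqref{eq:poly}. Since $\PP(x)=O(1/x)$ at infinity, \eqref{C} shows that their first $p-r$ entries have degree at most $N-1$ and their last $r$ entries have degree at most $N-2$. These bounds describe $\V_m$.

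As $\det R\not\equiv0$, it remains to check that the columns of $\PP$ are independent. Suppose that $\sum c_{i,j,k}\bpi^R_{i,j,k}=0$ nontrivially, and choose a nonzero $c_{i,j,k}$ with $k$ maximal. The coefficient of $(x-x_i)^{-k-1}$ gives $\sum_{j'}c_{i,j',k}\,\bv^R_{i,j';0}=0$, contrary to the independence of the eigenvectors at $x_i$.
\end{proof}

\begin{Proposition}\label{prop:pairings}
For all $n,l\in\N_0$,
\begin{equation}\label{eq:pairings}
\langle B_n,RA_l\rangle_{\check\mu}=\delta_{n,l},\qquad
\langle B_n,R\,\PP\rangle_{\check\mu}=-\EE_n .
\end{equation}
\end{Proposition}

\begin{proof}
The first pairing equals $\langle B_n,A_l\rangle_\mu$. For the second, fix a column $\bpi=\bpi^R_{i,j,k}$ of $\PP$. Directly from the definitions, $\bigl[I_p/(x-z)\bigr]_{i,j,k}=\bpi(x)$, where the bracket acts on $z$. Hence $\dd\mu\,R^{-1}$ contributes
\[
\int_\Delta B_n\,\dd\mu\,\bpi=-[D_n]_{i,j,k}.
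\]
The masses at the other eigenvalues contribute nothing, by \eqref{eq:kill}, since $\bpi$ is holomorphic there. Finally, $R(z)\bpi(z)$ has no pole, so for $x\ne x_i$
\[
\left[\frac{R(x)-R(z)}{x-z}\right]_{i,j,k}=\Res_{z=x_i}\frac{R(x)\bpi(z)-R(z)\bpi(z)}{x-z}=R(x)\bpi(x).
\]
Both ends are polynomials in $x$, so they agree identically. By \eqref{eq:W}, the mass at $x_i$ contributes $\int B_n\,\dd\nu_i\,R\bpi=[W_{n,i}]_{i,j,k}$.
\end{proof}

\subsection{Christoffel-Type Formulas}

A determinant with one vector-valued row or column is understood by expansion along that row or column.

\begin{Theorem}\label{thm:formulas}
Suppose that the perturbed orthogonality exists. Then, for $n\ge m$,
\begin{equation}\label{eq:formulas}
\tau_{n-1}\,\check B_n(x)=\begin{vmatrix}\EE_{n-m}&B_{n-m}(x)\\\vdots&\vdots\\\EE_n&B_n(x)\end{vmatrix},
\qquad
\tau_n\,\check A_n(x)=-R(x)\begin{vmatrix}\EE_{n-m+1}\\\vdots\\\EE_{n-1}\\\KK^{[n-m]}(x)+\PP(x)\end{vmatrix}.
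\end{equation}
\end{Theorem}

\begin{proof}
Call the right-hand sides $f$ and $g$. All pairings below are those of $\check\mu$, computed from \eqref{eq:pairings}.

The row $f$ is a combination of $B_{n-m},\dots,B_n$ in which $B_n$ has coefficient $\tau_{n-1}$. It is thus orthogonal to $RA_l$ for $l<n-m$. Pairing it with a column of $R\,\PP$ turns the last column of the determinant into the negative of an earlier one, and so gives zero. By Proposition~\ref{prop:basis}, $f$ is orthogonal to $\V_n$. Remark~\ref{rem:unique} gives $f=\tau_{n-1}\check B_n$.

The columns of $Y:=-R\,(\KK^{[n-m]}+\PP)$ lie in $\V_{n+1}$, by Proposition~\ref{prop:basis}, and
\[
\langle B_k,Y\rangle_{\check\mu}=\begin{cases}0,&k\le n-m,\\\EE_k,&k>n-m.\end{cases}
\]
Now $g$ is the determinant with rows $\EE_{n-m+1},\dots,\EE_{n-1},Y$, so $g\in\V_{n+1}$. Its pairing with $B_k$ has a zero row for $k\le n-m$, has a repeated row for $n-m<k<n$, and equals $\tau_n$ for $k=n$. Remark~\ref{rem:unique} gives $g=\tau_n\check A_n$.
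\end{proof}

\begin{Remark}\label{rem:compare}
Theorem~\ref{thm:existence}, whose proof does not use Theorem~\ref{thm:formulas}, shows that we may divide by $\tau_{n-1}$ and $\tau_n$. Expanding the first determinant then gives the connection coefficients of \cite{MR}:
\[
\check B_n=B_n+\sum_{l=1}^m\Omega_{n,n-l}B_{n-l},\qquad \Omega_{n,n-l}=(-1)^l\,\frac{\tau_n^{(l)}}{\tau_{n-1}}.
\]
Here $\tau_n^{(l)}$ is the determinant of the rows $\EE_{n-m},\dots,\EE_n$ with $\EE_{n-l}$ removed, so that $\tau_n^{(m)}=\tau_n$. In the second determinant, $\KK^{[n-m]}$ may be replaced by $\KK^{[l]}$ for any $l$ with $n-m\le l\le n-1$, because the added terms are multiples of other rows. The minus sign in \eqref{eq:formulas} is missing from the arXiv version of \cite{MR}; the example in \S\ref{sec:case} confirms that it is needed.
\end{Remark}

\subsection{Left Multiplication}\label{sec:left}

Let $L$ be a $q\times q$ matrix polynomial whose transpose satisfies \eqref{C}, with no eigenvalue in $\Delta$, and let $m=Nq-r$. A left Geronimus perturbation, $L\,\dd\check\mu=\dd\mu$, is the transpose of a right perturbation of $\dd\mu^\top$ by $L^\top$. Normalize now so that the $A_n$ are monic. The two families of $\dd\mu^\top$ are then $A_n^\top$ and $B_n^\top$.

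Let $\tau_n$ be the determinants of this right perturbation, and let $\EE_n$, $\KK^{[n]}$, $\PP$ be the transposes of its data. At a simple eigenvalue with mass $\bv^R_i\bxi_i(x)\delta(x-x_i)$, the entry of the column $\EE_n$ is
\[
\bv^L_i\int_\Delta\frac{\dd\mu(x)}{x_i-x}A_n(x)-\bv^L_iL'(x_i)\bv^R_i\,\bxi_i(x_i)A_n(x_i).
\]
Transposing Theorem~\ref{thm:formulas} gives the following.

\begin{Corollary}\label{cor:left}
If the left perturbed orthogonality exists, then for $n\ge m$
\begin{align*}
\tau_{n-1}\,\check A_n(x)&=\begin{vmatrix}\EE_{n-m}&\cdots&\EE_n\\A_{n-m}(x)&\cdots&A_n(x)\end{vmatrix},\\
\tau_n\,\check B_n(x)&=-\begin{vmatrix}\EE_{n-m+1}&\cdots&\EE_{n-1}&\KK^{[n-m]}(x)+\PP(x)\end{vmatrix}\,L(x).
\end{align*}
\end{Corollary}

\subsection{Case Study: One Scalar Eigenvalue}\label{sec:case}

Take $p=q=1$, $R=y:=x-x_1$ and $\bv^R_1=1$, so that $m=1$ and $R\,\PP=1$. With $c_k:=\langle1,y^k\rangle_{\check\mu}$ we have $A_0=1/c_1$ and $B_1=y-c_2/c_1$. By \eqref{eq:pairings},
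\[
\tau_0=\EE_0=-c_0,\qquad\tau_1=\EE_1=\frac{c_0c_2-c_1^2}{c_1},
\]
which are nonzero multiples of the first two perturbed Hankel determinants. Formula \eqref{eq:formulas} gives
\[
\check A_1=-\frac{1+yA_0\EE_0}{\tau_1}=\frac{c_0y-c_1}{c_0c_2-c_1^2}.
\]
This satisfies $\langle1,\check A_1\rangle_{\check\mu}=0$ and $\langle y,\check A_1\rangle_{\check\mu}=1$, as biorthogonality requires.

\section{The Existence of the Perturbed Orthogonality}

We now show that each $\tau$-determinant is a leading principal minor of $\check{\mathscr M}$, up to a nonzero factor. Following \cite{MR}, the sequence is first completed at low indices.

\begin{Definition}
For $0\le n\le m-2$, let $\tau_n:=\det\bigl[\langle B_k,\chi_l\rangle_{\check\mu}\bigr]_{k,l=0}^n$.
\end{Definition}

\begin{Proposition}\label{prop:det}
For every $n\in\N_0$ there is an invertible matrix $Q_n$, independent of the masses, such that
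\[
\tau_n=\det\check{\mathscr M}^{[n]}\,\det Q_n .
\]
\end{Proposition}

\begin{proof}
The leading submatrix $S^{[n]}$ holds the coefficients of $B_0,\dots,B_n$ and has determinant $1$. For $n\le m-2$ we have $\tau_n=\det(S^{[n]}\check{\mathscr M}^{[n]})$, and we take $Q_n=I$.

For $n\ge m-1$, let the columns of $Q_n$ be the coefficient vectors of $RA_0,\dots,RA_{n-m}$, followed by those of the columns of $-R\,\PP$. This matrix is invertible by Proposition~\ref{prop:basis}. By \eqref{eq:pairings},
\[
S^{[n]}\,\check{\mathscr M}^{[n]}\,Q_n=
\left[\begin{array}{c|c}
I_{n-m+1}&\begin{matrix}\EE_0\\\vdots\\\EE_{n-m}\end{matrix}\\\hline
0&\begin{matrix}\EE_{n-m+1}\\\vdots\\\EE_n\end{matrix}
\end{array}\right],
\]
and the determinant of the right-hand side is $\tau_n$.
\end{proof}

\begin{Theorem}\label{thm:existence}
For a right or left Geronimus perturbation, the perturbed orthogonality exists if and only if $\tau_n\ne0$ for all $n\in\N_0$. In that case, the polynomials $\check B_n$ and $\check A_n$ with $n\ge m$ are given by Theorem~\ref{thm:formulas} or Corollary~\ref{cor:left}, respectively.
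\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:det}, $\check{\mathscr M}^{[n]}$ is invertible exactly when $\tau_n\neq0$. The left case follows by transposition, as in \S\ref{sec:left}.
\end{proof}

In \cite{MR} sufficiency is also stated with the low-index determinants replaced by the existence of the first $m$ polynomials. That form follows as well.

\begin{Corollary}
Suppose that $\tau_n\ne0$ for $n\ge m-1$, and that for each $n<m$ there is a monic row $\check B_n$ of index $n$ that is $\check\mu$-orthogonal to $\V_n$. Then the perturbed orthogonality exists.
\end{Corollary}

\begin{proof}
The matrix $[\langle\check B_k,\chi_l\rangle_{\check\mu}]_{k,l=0}^{m-1}$ is upper triangular and has the same leading principal minors as $\check{\mathscr M}^{[m-1]}$. It is invertible because $\tau_{m-1}\ne0$, so all these minors are nonzero. The larger minors of $\check{\mathscr M}$ are nonzero by Proposition~\ref{prop:det}.
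\end{proof}

\section*{Conclusions and Outlook}

The Christoffel-type formulas and the existence criterion of \cite{MR} both follow from the two pairings \eqref{eq:pairings}, once the polynomials in them are known to form a basis. The argument works one index at a time: $\tau_n$ decides whether $\check{\mathscr M}^{[n]}$ is invertible, whatever happens at the other indices.

Condition \eqref{C} is used only in Lemma~\ref{lem:shift} and Proposition~\ref{prop:basis}. Without it, multiplication by $R$ need not shift the step line uniformly, and one is led to degree constraints of the kind considered in \cite{Man}. It would be useful to know for which other perturbations, in particular the two-sided ones of \cite{MRU,Man}, an equally explicit basis can replace those constraints.

\begin{thebibliography}{99}

\bibitem{AFM} C. \'Alvarez-Fern\'andez, U. Fidalgo Prieto, and M. Ma\~nas, \emph{Multiple orthogonal polynomials of mixed type: Gauss--Borel factorization and the multi-component 2D Toda hierarchy}, Adv. Math. \textbf{227} (2011), 1451--1525.

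\bibitem{AGMM} G. Ariznabarreta, J. C. Garc\'ia-Ardila, M. Ma\~nas, and F. Marcell\'an, \emph{Matrix biorthogonal polynomials on the real line: Geronimus transformations}, Bull. Math. Sci. \textbf{9} (2019), 1950007.

\bibitem{BFM} A. Branquinho, A. Foulqui\'e-Moreno, and M. Ma\~nas, \emph{Multiple orthogonal polynomials: Pearson equations and Christoffel formulas}, Anal. Math. Phys. \textbf{12} (2022), 129.

\bibitem{Chr} E. B. Christoffel, \emph{\"Uber die Gau{\ss}ische Quadratur und eine Verallgemeinerung derselben}, J. Reine Angew. Math. \textbf{55} (1858), 61--82.

\bibitem{DK} E. Daems and A. B. J. Kuijlaars, \emph{Multiple orthogonal polynomials of mixed type and non-intersecting Brownian motions}, J. Approx. Theory \textbf{146} (2007), 91--114.

\bibitem{Fuh} P. A. Fuhrmann, \emph{Algebraic system theory: an analyst's point of view}, J. Franklin Inst. \textbf{301} (1976), 521--540.

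\bibitem{Ger} Ya. L. Geronimus, \emph{On polynomials orthogonal with regard to a given sequence of numbers and a theorem by W. Hahn}, Izv. Akad. Nauk SSSR \textbf{4} (1940), 215--228.

\bibitem{GLR} I. Gohberg, P. Lancaster, and L. Rodman, \emph{Matrix Polynomials}, Academic Press, New York, 1982.

\bibitem{KV} R. Kozhan and M. Vaktn\"as, \emph{Determinantal formulas for rational perturbations of multiple orthogonality measures}, arXiv:2407.13961.

\bibitem{Kra} C. Krattenthaler, \emph{A determinant identity for moments of orthogonal polynomials that implies Uvarov's formula for the orthogonal polynomials of rationally related densities}, arXiv:2103.03969.

\bibitem{Man} M. Ma\~nas, \emph{Bilateral Christoffel--Geronimus--Uvarov formulas for mixed-type orthogonality on algebraic supports}, arXiv:2611.00457.

\bibitem{MR} M. Ma\~nas and M. Rojas, \emph{General Geronimus perturbations for mixed multiple orthogonal polynomials}, Anal. Math. Phys. \textbf{15} (2025), 50; arXiv:2411.16022.

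\bibitem{MRU} M. Ma\~nas and M. Rojas, \emph{Uvarov perturbations for multiple orthogonal polynomials of the mixed type on the step-line}, arXiv:2510.13754.

\bibitem{NS} E. M. Nikishin and V. N. Sorokin, \emph{Rational Approximations and Orthogonality}, Transl. Math. Monogr. \textbf{92}, Amer. Math. Soc., Providence, 1991.

\bibitem{Uva} V. B. Uvarov, \emph{The connection between systems of polynomials that are orthogonal with respect to different distribution functions}, USSR Comput. Math. Math. Phys. \textbf{9} (1969), 25--36.

\bibitem{Zhe} A. Zhedanov, \emph{Rational spectral transformations and orthogonal polynomials}, J. Comput. Appl. Math. \textbf{85} (1997), 67--86.

\end{thebibliography}

\end{document}
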